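\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}

\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ex}{\operatorname{ex}}

\title{Ramsey number of a near-bipartite graph versus a graph of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cambie, Freschi, Morawski, Petrova and Pokrovskiy completed the proof that, among graphs $H$ with $m$ edges and no isolated vertices, a matching maximises $R(C_k,H)$ for large $m$. We replace the cycle by any graph $G$ from a class containing all series-parallel graphs, all graphs with Tur\'an number $O(N^{3/2})$, and all their subdivisions. We prove that for large $m$ the maximum of $R(G,H)$ is attained by a matching or a star. If no two vertices of degree at least three in $G$ are adjacent, the maximum is exactly $2m+\tau(G)-1$, where $\tau$ is the vertex cover number. We also characterise, up to one borderline case, the graphs $G$ for which the maximum is $2m+O(1)$, in terms of their Ramsey numbers against graphs of large minimum degree.
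\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ is the least $N$ for which every red-blue edge-colouring of $K_N$ contains a red $G$ or a blue $H$. We fix $G$ and ask how large this number can be in terms of the size of $H$. Let $R(G,m)$ be the maximum of $R(G,H)$ over all graphs $H$ with $m$ edges and no isolated vertices.

Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} called $G$ \emph{Ramsey size-linear} if $R(G,m)=O(m)$. Their examples include connected graphs with $e(G)\le |G|+1$, the join of a vertex and a tree, and graphs with Tur\'an number $\ex(N,G)=O(N^{3/2})$. Further examples were found in~\cite{BSS,BGS}.

Exact results are much rarer. Goddard and Kleitman~\cite{GK} and Sidorenko~\cite{Sid} proved Harary's conjecture that $R(K_3,m)=2m+1$. The analogous problem for longer cycles was posed in~\cite{EFRS} and solved there for even cycles. Jayawardene~\cite{Jay} treated $C_5$, and the remaining odd cycles were settled recently.

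\begin{theorem}[Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP}]\label{thm:cycles}
If $k\ge3$ and $m$ is sufficiently large with respect to $k$, then $R(C_k,m)=2m+\lfloor (k-1)/2\rfloor$.
\end{theorem}

Cambie and Freschi~\cite{CF} later proved that $R(C_k,m)\le(k-1)m+1$ for all $k$ and $m$. Here we keep $m$ large and ask how far Theorem~\ref{thm:cycles} extends beyond cycles.

\begin{ques}\label{ques}
For which graphs $G$ is $R(G,m)=2m+O(1)$, and what is the exact value for large $m$?
\end{ques}

There are two natural lower bounds. Let $\tau(G)$ be the vertex cover number of $G$. If $H$ has no isolated vertices, then a blue $K_{|H|-1}$ together with $\tau(G)-1$ vertices incident only to red edges shows that
\begin{equation}\label{eq:lowmatching}
R(G,H)\ge |H|+\tau(G)-1 .
\end{equation}
For a matching this is $2m+\tau(G)-1$, which is the value in Theorem~\ref{thm:cycles}. Next, for a $3$-colourable graph $G$, let $\sigma(G)$ be the least possible size of a class in a partition of $G$ into three independent sets. Thus $\sigma(G)=0$ if $G$ is bipartite. Burr's colouring~\cite{Burr}, with blue cliques of orders $m$, $m$ and $\sigma(G)-1$ and all other edges red, gives
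\begin{equation}\label{eq:lowstar}
R(G,K_{1,m})\ge 2m+\sigma(G)\qquad\text{if }\chi(G)=3\text{ and }m\ge\sigma(G).
\end{equation}
The star can beat the matching. For example, take a triangle and give the ends of each of its edges $t$ new common neighbours. This graph has $\tau=3$ and $\sigma=t+1$.

We show that for a large class of graphs nothing beats both. Start with any graph $G_0$ such that $\ex(N,G_0)=O(N^{3/2})$, and repeatedly add a new vertex joined to the two ends of an existing edge. Let $\cG$ consist of all subgraphs, with at least one edge, of graphs obtained in this way. The choice $G_0=K_2$ gives all series-parallel (that is, $K_4$-minor-free) graphs. The class $\cG$ is closed under subdividing edges, and it contains the three families from~\cite{EFRS} listed above.

\begin{theorem}\label{thm:main}
If $G\in\cG$ and $m$ is sufficiently large with respect to $G$, then
\[
R(G,m)=\max\{2m+\tau(G)-1,\ R(G,K_{1,m})\}\le 2m+5|G|.
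\]
\end{theorem}

For many graphs the matching wins, and we get a bound that also takes $|H|$ into account.

\begin{theorem}\label{thm:explicit}
Suppose that $G\in\cG$ has an independent set whose deletion leaves a graph of maximum degree at most one. If $m$ is sufficiently large, then every graph $H$ with $m$ edges and no isolated vertices satisfies
\[
R(G,H)\le\max\{2m+\sigma(G),\ |H|+\tau(G)-1\}\le 2m+\tau(G)-1 .
\]
The hypotheses hold for every graph $G$ with an edge in which no two vertices of degree at least three are adjacent.
\end{theorem}

In particular, Theorem~\ref{thm:explicit} applies to any graph in which every edge has been subdivided at least once. For cycles it gives
\[
R(C_k,H)\le\max\{2m+1,\ |H|+\lfloor (k-1)/2\rfloor\}.
\]
This contains Theorem~\ref{thm:cycles}, and shows that for $k\ge5$ and large $m$ the matching is the only extremal graph.

Both theorems come from a more general one. A graph is \emph{near-bipartite} if deleting some independent set leaves a forest. This condition is necessary in Question~\ref{ques}. Indeed, for fixed $t$ and large $m$ there is a graph on $m+t$ vertices with minimum degree at least $t$ and girth greater than $|G|$. Join it completely to an independent set of size $m$, and colour the resulting edges red and all others blue. There is no blue $K_{1,m}$, and every red subgraph on $|G|$ vertices is near-bipartite.

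Let $H_L$ denote the \emph{$L$-core} of $H$, its largest subgraph of minimum degree at least $L$. We set $R(G,H_L)=0$ if the core is empty.

\begin{theorem}\label{thm:general}
Let $G$ be a near-bipartite graph with an edge, and let $\varepsilon>0$ and $L\ge2$. If $m$ is sufficiently large, then every graph $H$ with $m$ edges and no isolated vertices satisfies
\[
R(G,H)\le\max\{2m,\ |H|+\tau(G)-1,\ R(G,K_{1,m}),\ (1+\varepsilon)R(G,H_L)\}.
\]
\end{theorem}

Here $G$ need not be Ramsey size-linear. To see what this says about Question~\ref{ques}, put
\[
c(G)=\lim_{L\to\infty}\ \sup\{R(G,H)/e(H):\ H\text{ has minimum degree at least }L\}.
\]
If $R(G,m)=2m+O(1)$, then $G$ is near-bipartite and $c(G)\le2$. Conversely, if $G$ is near-bipartite and $c(G)<2$, then the conclusion of Theorem~\ref{thm:main} holds, by Theorem~\ref{thm:general} and Lemma~\ref{lem:star} below. We prove that $c(G)=0$ for all $G\in\cG$. We do not settle the borderline case $c(G)=2$, nor whether $c(G)<2$ for every near-bipartite Ramsey size-linear graph. We also make no attempt to estimate how large $m$ must be.

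The proof in~\cite{CFMPP} uses the fact that first and second neighbourhoods in a $C_k$-free graph contain no long path. This fails for general $G\in\cG$, so we proceed differently. Section~\ref{sec:prelim} contains the preliminary results, including a counting argument which shows that $c(G)=0$. Section~\ref{sec:main} contains the main proof. Its core is a stability version of the theorem of Goddard, Kleitman and Sidorenko for colourings with few red triangles (Lemma~\ref{lem:stability}).

\smallskip

\textbf{Notation and terminology.}
We write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and $d(v)$ for the degree of $v$ in $H$. The graph $G$ always has an edge, and we put $g=|G|$, $\tau=\tau(G)$ and $\sigma=\sigma(G)$. If $G$ is near-bipartite, $F$ denotes a forest obtained from it by deleting an independent set. Every graph of minimum degree at least $g-1$ contains $F$, so $F$-free graphs are $g$-colourable and have average degree less than $2g$. A \emph{colouring} is a red-blue edge-colouring of a complete graph. An \emph{embedding} of $H$ is an injective map of its vertices which sends all edges to blue edges. Logarithms are natural.

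\section{Preliminary results}\label{sec:prelim}

We start with some simple facts about $\cG$.

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(i)] Every graph in $\cG$ is near-bipartite.
\item[(ii)] If no two vertices of degree at least three in $G$ are adjacent, then $G$ satisfies the hypotheses of Theorem~\ref{thm:explicit}.
\item[(iii)] Under the hypotheses of Theorem~\ref{thm:explicit} we have $\sigma\le\tau-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $G_0$ is bipartite. Colour it properly with $1$ and $2$, and extend this to a proper $3$-colouring as vertices are added. A new vertex of colour $2$ or $3$ has only one earlier neighbour with these colours, so these two classes induce a forest.

(ii) Let $I$ be a maximal independent set containing all vertices of degree at least three. Every other vertex has a neighbour in $I$, so $G-I$ has maximum degree at most one. For each edge $uv$ of $G-I$, delete $v$ and join $u$ to the neighbour $v'$ of $v$ in $I$. The resulting graph $G_0$ is bipartite with all degrees on one side at most two, and such graphs satisfy $\ex(N,G_0)=O(N^{3/2})$~\cite{Fur,AKS}. Each $v$ can be added back on the edge $uv'$, so $G\in\cG$.

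(iii) We may assume that $G$ is not bipartite. Let $I$ be the given independent set, and let $\nu=e(G-I)$. Taking one end of each edge of $G-I$ as a third colour class gives $\sigma\le\nu$. A vertex cover of size at most $\nu$ would consist of one end of each of these edges. It would be independent, making $G$ bipartite. Hence $\tau>\nu$.
\end{proof}

The next two lemmas deal with dense graphs $H$. If all red degrees are at most $pN$, then greedy embedding handles graphs of maximum degree up to about $1/p$. We show that forbidding a red clique gains an arbitrary constant factor. For complete $H$, this is a qualitative form of a theorem of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi~\cite{AEKS}. We use the counting method of Rosenfeld~\cite{Ros}, which was applied to colourings of triangle-free graphs in~\cite{HP}.

\begin{lemma}\label{lem:lists}
For all integers $g\ge2$ and $M\ge1$ there is $\zeta>0$ with the following property. Consider a colouring of $K_N$ with no red $K_g$ and all red degrees at most $pN$, where $N^{-1/2}\le p\le\zeta$. Let $H$ have at most $\zeta N$ vertices and maximum degree at most $M/p$. Give each $v\in V(H)$ a list $\Lambda(v)$ of at least $N/M$ vertices of $K_N$. Then $H$ has an embedding that maps every vertex into its list.
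\end{lemma}

\begin{proof}
Let $J=2M^2$ and $C=8g(J+1)^2+g^2(M+1)^2$. Define
\[
\pi_J=\frac1{2J+2},\qquad \pi_j=\frac{\pi_{j+1}^2}{4C}\quad(0\le j<J),\qquad \mu=\frac{\pi_0}{2M},\qquad \zeta=\frac{\mu\pi_0}{20M^2}.
\]
For $S\subseteq V(H)$, let $\cE(S)$ be the set of embeddings of $H[S]$ that respect the lists. It suffices to prove, by induction on $|S|$, that
\begin{equation}\label{eq:count}
|\cE(S\cup\{v\})|\ge\mu N|\cE(S)|\qquad\text{for all }v\notin S.
\end{equation}

Fix $S$ and $v$, and let $T$ be the set of neighbours of $v$ in $S$. By induction $\cE(S)$ is non-empty. Choose $\phi\in\cE(S)$ and $y\in\Lambda(v)$ uniformly and independently. Let $Y$ be the red neighbourhood of $y$, let $X=|\phi(T)\cap Y|$, and put $P_j=\mathbb P(X=j)$. We will show that
\begin{equation}\label{eq:descent}
P_{j+1}\le\sqrt{CP_j}+\pi_0/2\qquad(0\le j<J).
\end{equation}
Let us first see why this is enough. Any fixed vertex lies in $Y$ with probability at most $Mp$, so $\mathbb EX\le M^2$. By Markov's inequality, $P_j\ge\pi_J\ge\pi_j$ for some $j\le J$. Repeated use of~\eqref{eq:descent} gives $P_0\ge\pi_0$. So the average number of extensions of $\phi$ to $v$ is at least $\pi_0N/M-|S|\ge\mu N$, which is~\eqref{eq:count}.

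For $u\in T$, let $\Lambda_\phi(u)$ be the set of images of $u$ that extend $\phi|_{S\setminus\{u\}}$ to a member of $\cE(S)$. Call $u$ \emph{flexible} if $|\Lambda_\phi(u)|\ge10pN$. This does not depend on $\phi(u)$. By induction, the probability that $u$ is not flexible is at most $10pN|\cE(S\setminus\{u\})|/|\cE(S)|\le10p/\mu$. Hence the probability that some inflexible $u\in T$ is mapped into $Y$ is at most
\[
\frac Mp\cdot\frac{10p}\mu\cdot Mp\le\frac{\pi_0}2.
\]

A \emph{move} is a pair $(u,z)$ such that $u\in T$ is flexible, $\phi(u)\notin Y$ and $z\in\Lambda_\phi(u)\cap Y$. Its \emph{weight} is $1/|\Lambda_\phi(u)\setminus Y|$, which is at most $1/(9pN)$. Performing the move changes the image of $u$ to $z$. Let $w_1$ be the total weight of all moves. Given $y$, an embedding $\psi$ and a flexible $u\in T$ with $\psi(u)\in Y$, the moves of $u$ that produce $\psi$ have total weight exactly one. Therefore
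\begin{equation}\label{eq:first}
\mathbb E[w_1\mathbf 1_{X=j}]\ge P_{j+1}-\pi_0/2 .
\end{equation}

Give an ordered pair of moves $(u,z),(u',z')$ the product of their weights. Call the pair \emph{compatible} if $u\ne u'$, $z\ne z'$ and $zz'$ is blue, and let $w_2$ be the total weight of the compatible pairs. As there is no red $K_g$, the weighted Tur\'an theorem of Motzkin and Straus~\cite{MS} shows that the pairs with $zz'$ red have total weight at most $(1-1/g)w_1^2$. The pairs with $u=u'$ have total weight at most $w_1$, since $|Y|\le pN$. Those with $z=z'$ have total weight at most $w_1|T|/(9pN)\le Mw_1$, since $p^2N\ge1$. Thus
\begin{equation}\label{eq:second}
w_2\ge \frac{w_1^2}g-(M+1)w_1\ge\frac{w_1^2}{2g}-\frac{g(M+1)^2}2 .
\end{equation}

If $X=j$, performing a compatible pair of moves produces some $\psi\in\cE(S)$ which maps $j+2$ vertices of $T$ into $Y$. Fix $y$, $\psi$ and the two moved vertices $u,u'$. Let $Z$ be the set of images of $u$ in $\Lambda(u)\setminus Y$ that extend the embedding $\psi|_{S\setminus\{u,u'\}}$, and define $Z'$ likewise for $u'$. The original embedding $\phi$ is determined by $(\phi(u),\phi(u'))\in Z\times Z'$. For each $\phi$ in which these are moves,
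\[
|Z|\le|\Lambda_\phi(u)\setminus Y|+pN+1\le2|\Lambda_\phi(u)\setminus Y|,
\]
and similarly for $Z'$. So the pairs of moves of $u,u'$ that produce $\psi$ have total weight at most $4$. It follows that $\mathbb E[w_2\mathbf 1_{X=j}]\le4(j+2)^2$, and then~\eqref{eq:second} gives $\mathbb E[w_1^2\mathbf 1_{X=j}]\le C$. Now~\eqref{eq:descent} follows from~\eqref{eq:first} and the Cauchy--Schwarz inequality.
\end{proof}

To place the vertices of very large degree, we need a blue clique whose order is comparable to the maximum red degree. This use of a blue clique, and the deletion of edges lying in few triangles, follow Brada\v{c}, Gishboliner and Sudakov~\cite{BGS}.

\begin{lemma}\label{lem:structure}
For every $G\in\cG$ there is $K$ such that the following holds. In every colouring of $K_{2N}$ with no red $G$, there are a set $W$ of $N$ vertices and a number $D\ge\sqrt N$ such that all red degrees inside $W$ are at most $D$, and $W$ contains a blue clique of order at least $D/K$.
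\end{lemma}

\begin{proof}
By enlarging $G$, we may assume that it is obtained from $G_0$ by adding vertices as in the definition of $\cG$. Choose $C\ge1$ with $\ex(2N,G_0)\le CN^{3/2}$ for all $N$. Let $W$ be a set of $N$ vertices spanning as few red edges as possible, and let $\Delta$ be the maximum red degree inside $W$. If $\Delta\le4C\sqrt N$, take $D=4C\sqrt N$. Then $W$ contains a blue clique of order at least $N/(D+1)\ge D/(32C^2)$.

Otherwise take $D=\Delta$. Every vertex outside $W$ has at least $D$ red neighbours in $W$, or we could exchange it with a vertex of maximum red degree in $W$. Let $\Gamma$ consist of all red edges inside $W$ and exactly $D$ red edges to $W$ from each outside vertex. Repeatedly delete an edge that lies in fewer than $g$ triangles of the current graph. A copy of $G_0$ in the final graph would extend greedily to $G$, so at most $CN^{3/2}<DN/4$ edges survive. Hence at least $N/2$ outside vertices lose at least $D/2$ edges each.

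At most $g\cdot e(\Gamma)\le3gDN/2$ triangles of $\Gamma$ contain a deleted edge, and each has at most one vertex outside $W$. So one of these $N/2$ vertices lies in at most $3gD$ such triangles. The other ends of its deleted edges form a set of at least $D/2$ vertices of $W$ spanning at most $3gD$ red edges. By Tur\'an's theorem, this set contains a blue clique of order at least $D/(26g)$.
\end{proof}

\begin{proposition}[Dense case]\label{prop:dense}
For every $G\in\cG$ and $\varepsilon>0$ there is $L$ such that $R(G,H)\le\varepsilon\cdot e(H)$ for every graph $H$ of minimum degree at least $L$.
\end{proposition}

\begin{proof}
Take an integer $K\ge3/\varepsilon$ for which Lemma~\ref{lem:structure} holds, put $\lambda=e^{-64K^2}/3$, and let $L$ be large in terms of $g$ and $K$. Let $N=\lfloor\varepsilon e(H)/2\rfloor$, so that $e(H)\le KN$ and $|H|\le2KN/L$. Given a colouring of $K_{2N}$ with no red $G$, take $W$, $D$ and a blue clique $A$ from Lemma~\ref{lem:structure}. Put $a=|A|$ and $p=D/N$. We may assume that $a<|H|$, and so $N^{-1/2}\le p\le 2K^2/L$. The set $Y$ of vertices of $W\setminus A$ with at most $2pa$ red neighbours in $A$ has size at least $N/2-a\ge N/3$.

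We first embed some vertices of $H$ into $A$, one at a time. For every $v\in V(H)$, let $\Lambda(v)$ be the set of vertices of $Y$ joined in blue to the images of all neighbours of $v$ embedded so far. Call $v$ \emph{urgent} if $d(v)>8KN/a$ or $|\Lambda(v)|<\lambda N$. As long as some urgent vertex $u$ is not embedded, we embed it so that
\[
\Phi=\sum_{v\in V(H)}\log\frac{|Y|}{\max\{|\Lambda(v)|,\lambda N\}}
\]
increases by at most $8p\,d(u)$.

Let us check that this is always possible. Initially $\Phi=0$, so the steps made so far give $\Phi\le16pKN\le16K^2a$. A vertex with $|\Lambda(v)|<\lambda N$ contributes at least $64K^2$ to $\Phi$, so there are at most $a/4$ such vertices. Fewer than $a/4$ vertices have degree above $8KN/a$. All embedded vertices are urgent, so more than $a/2$ vertices of $A$ are unused. Map $u$ to one of them at random. If $v$ is a neighbour of $u$ with $|\Lambda(v)|\ge\lambda N$, then $\Lambda(v)$ loses a proportion $\xi\le p/\lambda\le1/2$ of its elements, and $\mathbb E\xi\le4p$ by the definition of $Y$. Its term in $\Phi$ increases by at most $-\log(1-\xi)\le2\xi$. No other term changes, so some image of $u$ has the required property.

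When the process ends, every remaining vertex has degree at most $8KN/a\le8K^2/p$ and a list $\Lambda(v)\subseteq W\setminus A$ of size at least $\lambda N$. Since $L$ is large, Lemma~\ref{lem:lists} with $M=\lceil\max\{8K^2,1/\lambda\}\rceil$ completes the embedding inside $W$.
\end{proof}

The remaining tools are standard. Erd\H{o}s~\cite{Erd} proved that for large $N$, every $3$-uniform hypergraph with $N$ vertices and at least $N^{3-1/g^2}$ edges contains a complete $3$-partite hypergraph with parts of size $g$. This implies the following.

\begin{lemma}[\cite{Erd}]\label{lem:triangles}
If $G$ is $3$-colourable and $N$ is large, then every $G$-free graph on $N$ vertices has at most $N^{3-1/g^2}$ triangles.
\end{lemma}

The next lemma is a form of a Ramsey--Tur\'an result of Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. We prove it by dependent random choice.

\begin{lemma}\label{lem:clique}
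Let $G$ be near-bipartite, and consider a colouring of $K_N$ with no red $G$. If the red degrees of the vertices of a set $U$ sum to at least $\gamma N^2$, then $U$ contains a blue clique of order at least $(\gamma^gN-g^g)/g$.
\end{lemma}

\begin{proof}
Choose $g$ vertices uniformly and independently, and let $U'$ be their common red neighbourhood in $U$. By convexity, $\mathbb E|U'|\ge\gamma^gN$. The expected number of $g$-subsets of $U'$ with fewer than $g$ common red neighbours is at most $N^g(g/N)^g=g^g$. Deleting a vertex from each such subset, we find at least $\gamma^gN-g^g$ vertices of $U$, any $g$ of which have $g$ common red neighbours. We may assume that this set has at least $g$ vertices. It then contains no red $F$, so it splits into $g$ blue cliques.
\end{proof}

Finally we treat matchings. Their Ramsey numbers were studied in~\cite{FSS}, and the short argument below is the one used for cycles in~\cite{CFMPP}.

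\begin{proposition}[Matching case]\label{prop:matching}
For every $G$ and $j\ge1$ we have $R(G,jK_2)\le\max\{2j+\tau-1,\ 2g^2\}$.
\end{proposition}

\begin{proof}
Let $N$ be the right-hand side, and suppose that a colouring of $K_N$ has no blue $jK_2$. By the Tutte--Berge formula, deleting some set $S$ leaves at least $N-2j+2+|S|\ge\tau+1+|S|$ blue components. In particular, more than $N/2\ge g^2$ vertices remain. So either there are at least $g$ components, or some component has at least $g$ vertices. In the first case there is a red $K_g$. In the second there is a red $K_\tau$ joined in red to $g$ further vertices. Both contain $G$.
\end{proof}

\section{Main proof}\label{sec:main}

Throughout this section $G$ is a fixed near-bipartite graph. We work with sequences of colourings of $K_N$ with $N\to\infty$. Asymptotic notation refers to such a sequence and is uniform over vertices. We pass to subsequences freely, so that each non-negative parameter we consider is either $o(N)$ or $\Omega(N)$.

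Our first step is a stability result. Deleting a vertex of minimum degree, contracting an edge between two such vertices, and placing an independent set outside a large blue clique are ideas from the proofs of Harary's conjecture~\cite{GK,Sid}. We combine them with a random embedding.

\begin{lemma}\label{lem:stability}
Consider a sequence of colourings of $K_N$ with no red $G$ and with $\Omega(N^2)$ red edges. Suppose that in each of them, some graph with at most $N/2$ edges and at most $N/2+1$ vertices has no blue copy. Then, along a subsequence, there are disjoint sets $A_1,A_2$ of size $N/2+o(N)$ such that every vertex of $A_i$ has $o(N)$ red neighbours in $A_i$ and $o(N)$ blue neighbours in $A_{3-i}$.
\end{lemma}

\begin{proof}
Put $\eta=N^{-1/(3g^2)}$, $\theta=1/\log N$ and $\ell=\theta^{-4g}$, so that $\ell\eta=o(1)$. Let $Z$ be the set of vertices of red degree less than $\theta^2N$. At most $\theta N$ vertices have at least $\theta N$ red neighbours in $Z$. By Lemma~\ref{lem:triangles}, at most $3\eta N$ vertices lie in more than $\eta^2N^2$ red triangles. Discard the vertices of both kinds, and let $V$ be the set of the remaining $N-o(N)$ vertices.

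The maximum red degree $\Delta$ inside $V$ is $\Omega(N)$. Take a red neighbourhood of size $\Delta$ inside $V$. Remove from it the vertices of $Z$, and the at most $2\eta N$ vertices with more than $\eta N$ red neighbours in it. This leaves a set $A$ of size $a=\Delta-o(N)$ such that:
\begin{enumerate}
\item[(A1)] every vertex of $A$ has at most $\eta N$ red neighbours in $A$;
\item[(A2)] every subset of $A$ of size at least $\theta N$ contains a blue clique of order at least $N/\ell$.
\end{enumerate}
Here (A2) follows from Lemma~\ref{lem:clique} with $\gamma=\theta^3$. Put $B=V\setminus A$ and $b=|B|$.

Among the graphs with at most $N/2$ edges that cannot be embedded into $V$, let $H$ have the least number $n$ of vertices. By assumption, $n\le N/2+1$. Call a vertex of $H$ \emph{heavy} if its degree exceeds $\ell$, and \emph{light} otherwise. There are at most $N/\ell$ heavy vertices, so they fit into any clique given by (A2). By (A1), a light vertex whose embedded neighbours all lie in $A$ can be embedded into $A$ whenever more than $\ell\eta N$ vertices of $A$ are unused. As $H$ cannot be embedded, we get $n\ge a-o(N)$. In particular, the minimum degree $\delta$ of $H$ is bounded, and we may assume that it is constant.

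Put
\[
s=n-a\ge-o(N)\qquad\text{and}\qquad x=N-\delta n\ge\sum_{v\in V(H)}(d(v)-\delta).
\]
Let $n_+$ be the number of vertices of degree greater than $\delta$, and let $h$ be the sum of the degrees of the heavy vertices. Since there are only $o(N)$ heavy vertices,
\begin{equation}\label{eq:excess}
n_++h\le x+o(N).
\end{equation}
If $v$ has degree $\delta$, then $H-v$ embeds into $V$, and every unused vertex of $V$ sends a red edge to the image of a neighbour of $v$. Hence $N\le n+\delta a+o(N)$, that is,
\begin{equation}\label{eq:delete}
x+\delta s\le n+o(N).
\end{equation}

We will use the following construction twice. Let $I$ be an independent set of vertices of bounded degree in $H$, with $n-|I|\le a-\Omega(N)$. Given an embedding of $H-I$ into $A$, say that $y\in B$ \emph{suits} $v\in I$ if $y$ is joined in blue to the images of all neighbours of $v$. Then
\begin{equation}\label{eq:nomatching}
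\text{at most $s+\ell\eta N$ vertices of $I$ can be matched to distinct vertices that suit them.}
\end{equation}
Otherwise we could use the matching and embed the rest of $I$ greedily into $A$.

We choose the embedding of $H-I$ at random. Fix the images of the heavy vertices in a blue clique in $A$. Map the light vertices of $H-I$ into the rest of $A$ by a uniformly random injection. Then remove all light ends of edges that were mapped to red edges, and re-embed them greedily. By (A1), the expected number of removed vertices is $O(\eta N)$, so the expected number of their neighbours is $o(N)$. Consequently, suppose we count the pairs $(v,y)\in I\times B$ that satisfy some condition on $y$ and the images of the neighbours of $v$. Up to an error of $o(N^2)$, the expected count is the same as if the light vertices were mapped to independent uniformly random vertices of $A$.

\begin{claim}\label{claim:s}
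We have $|s|=o(N)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:s}]
Suppose that $s=\Omega(N)$. Then $n+a=2n-s\le N-\Omega(N)$, so $\delta\ge2$ by~\eqref{eq:delete}.

We first show that the vertices of degree $\delta$ are independent. Suppose that two of them, $u_1$ and $u_2$, are adjacent. Contract the edge $u_1u_2$ and embed the resulting graph into $V$. Let $w$ be the image of the new vertex. Let $X_i$ be the set of unused vertices of $V$ joined in blue to the images of the other $\delta-1$ neighbours of $u_i$. Then
\[
|X_i|\ge|V|-n-(\delta-1)\Delta=x+(\delta-1)s-o(N)=\Omega(N).
\]
A blue edge between $X_1\cup\{w\}$ and $X_2\cup\{w\}$ would complete a copy of $H$. So all these edges are red, and $w$ lies in $\Omega(N^2)$ red triangles. This contradicts $w\in V$.

Let $I$ be the set of vertices of degree $\delta$ with no heavy neighbour. By~\eqref{eq:excess} and~\eqref{eq:delete},
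\begin{equation}\label{eq:I}
|I|\ge n-x-o(N)\qquad\text{and}\qquad n-x\ge\delta s-o(N).
\end{equation}
In particular $n-|I|\le a-\Omega(N)$. Since $I$ is independent, $\delta|I|\le e(H)\le(\delta n+x)/2$. With~\eqref{eq:I} this gives $(2\delta+1)x\ge\delta n-o(N)$, and so
\begin{equation}\label{eq:x}
x\ge 2n/5-o(N).
\end{equation}

Put $\beta=1-\Delta/b$. Up to $o(N)$, we have $b=(\delta-1)n+x+s$ and $\beta b=(\delta-2)n+x+2s$. For each $z\in A$, fix a set $B_z$ of exactly $b-\Delta=\beta b$ blue neighbours in $B$. Embed $H-I$ at random as above, and join $v\in I$ to $y\in B$ if $y\in B_z$ for the image $z$ of every neighbour of $v$. By convexity, this bipartite graph has at least $|I|b\beta^\delta-o(N^2)$ edges in expectation. Its maximum degree is at most $\max\{\beta b,|I|\}$. By K\H{o}nig's theorem, for some embedding it has a matching of size at least
\[
\min\{|I|\beta^{\delta-1},\ b\beta^\delta\}-o(N).
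\]
We show that this is $s+\Omega(N)$, contradicting~\eqref{eq:nomatching}. After dividing by $N$ and passing to limits, we may drop all $o(N)$ terms, and we must show that the minimum is strictly larger than $s$.

Suppose that $\delta\ge3$. Then $\beta b\ge n\ge|I|$, so the minimum is $|I|\beta^{\delta-1}\ge\delta s\beta^{\delta-1}$. By~\eqref{eq:x}, $1-\beta\le1/(\delta-3/5)$. For $\delta=3$ we get $\beta^2\ge49/144>1/3$. For $\delta\ge4$ we get $\beta^{\delta-1}\ge(1-\frac1{\delta-1})^{\delta-1}\ge8/27>1/\delta$.

Suppose that $\delta=2$. Using $|I|\ge n-x\ge2s$ and $3x\ge n$, we obtain
\begin{align*}
b(|I|\beta-s)&\ge(n-x)(x+2s)-s(n+x+s)=x(n-x)+s(n-3x-s)\ge s(n-x-s)>0,\\
b(b\beta^2-s)&=(x+2s)^2-s(n+x+s)=x^2+3s^2+s(3x-n)>0.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{claim:blue}
There are $o(N^2)$ blue edges between $A$ and $B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:blue}]
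Suppose that there are at least $3\rho N^2$, where $\rho>0$ is a constant. Let $B'$ be the set of vertices of $B$ with at least $\rho N$ blue neighbours in $A$. Let $A'$ be the set of vertices of $A$ with at least $\rho N$ blue neighbours in $B'$. At least $\rho N^2$ blue edges join $A'$ to $B'$, so both sets have size at least $\rho N$.

By~\eqref{eq:excess} and~\eqref{eq:delete}, both $h$ and $x$ are at most $n+o(N)$. So at least $n-h/2-x/4\ge n/4-o(N)$ vertices of $H$ have at most one heavy neighbour and degree at most $\delta+3$. Choose an independent set $I$ of $\Omega(N)$ of them. By Claim~\ref{claim:s}, $n-|I|\le a-\Omega(N)$.

Embed $H-I$ at random, using (A2) to put the heavy vertices in $A'$. For each $v\in I$, at least $\rho N$ vertices of $B'$ are joined in blue to the image of its heavy neighbour, if it has one. Hence the expected number of pairs $(v,y)$ such that $y$ suits $v$ is at least $|I|\rho^{\delta+4}N-o(N^2)=\Omega(N^2)$. For some embedding these pairs contain a matching of size $\Omega(N)$. This contradicts~\eqref{eq:nomatching} and Claim~\ref{claim:s}.
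\end{proof}

By Claim~\ref{claim:blue}, some $z\in A$ has $b-o(N)$ red neighbours in $B$, so $b\le a+o(N)$. We also have $a\le n+o(N)\le N/2+o(N)$ and $a+b=N-o(N)$. Thus $a$ and $b$ are both $N/2+o(N)$. Since $z$ lies in $o(N^2)$ red triangles, $B$ spans $o(N^2)$ red edges. Removing $o(N)$ vertices from $A$ and $B$ now gives $A_1$ and $A_2$.
\end{proof}

In the situation of Lemma~\ref{lem:stability}, there is a red $K_{g,g}$ between any two sets $U_1\subseteq A_1$ and $U_2\subseteq A_2$ of size $\Omega(N)$. So $\chi(G)=3$. Moreover, since $G\subseteq K_{\sigma,g,g}$,
\begin{equation}\label{eq:sigma}
\text{at most $\sigma-1$ vertices are joined in red to all of $U_1\cup U_2$.}
\end{equation}
We first use this to bound the Ramsey number of the star.

\begin{lemma}\label{lem:star}
For large $m$ we have $R(G,K_{1,m})\le2m+\sigma+4g$. If $F$ has maximum degree at most one, then $R(G,K_{1,m})\le2m+\sigma$ for large $m$.
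\end{lemma}

\begin{proof}
Put $r=0$ if $F$ has maximum degree at most one, and $r=2g$ otherwise. Suppose that there is a sequence of colourings on $N=2m+\sigma+2r$ vertices with no red $G$ and no blue $K_{1,m}$. All red degrees are at least $N/2$, so Lemma~\ref{lem:stability} gives sets $A_1,A_2$. Let $V_i$ be the set of all vertices with fewer than $N/(4g)$ red neighbours in $A_i$, and let $X$ be the set of vertices in neither $V_1$ nor $V_2$. Note that $A_i\subseteq V_i$ and $|V_i\setminus A_i|=o(N)$.

We have $|X|<32g^3$. Otherwise fix $32g^3$ vertices of $X$. A random pair in $A_1\times A_2$ has on average at least $2g$ common red neighbours among them, so it has at least $g$ with probability $\Omega(1)$. Then some $g$ of these vertices have $\Omega(N)$ common red neighbours in each $A_i$, contrary to~\eqref{eq:sigma}.

A vertex of $V_i$ is joined in red to all but at most $N/(4g)+o(N)$ vertices of $A_{3-i}$. So any $g$ vertices of $V_i$ have $\Omega(N)$ common red neighbours, and $V_i$ contains no red $F$. It follows that $\Omega(N)$ vertices of $A_i$ have at most $r$ red neighbours in $V_i$. For $r=2g$, this holds because the average red degree inside $V_i$ is less than $2g$. For $r=0$, a maximal red matching in $V_i$ covers fewer than $g$ vertices. These meet all red edges inside $V_i$, and together they have at most $N/4+o(N)$ red neighbours there.

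Among these vertices of $A_i$, choose a set $U_i$ of $\Omega(N)$ vertices with the same red neighbourhood in $X$, and pick $u_i\in U_i$. By~\eqref{eq:sigma}, at most $\sigma-1$ vertices of $X$ are red neighbours of both $u_1$ and $u_2$. At most $2r$ vertices outside $X$ are. Every other vertex is $u_1$, $u_2$ or a blue neighbour of one of them. Hence $N\le\sigma-1+2r+2m$, a contradiction.
\end{proof}

We can now deal exactly with colourings that have many red edges.

\begin{lemma}\label{lem:exact}
Let $\gamma>0$, let $N$ be sufficiently large in terms of $G$ and $\gamma$, and suppose that $N\ge\max\{2m,R(G,K_{1,m})\}$. Then every colouring of $K_N$ with no red $G$ and at least $\gamma N^2$ red edges contains a blue copy of every graph with at most $m$ edges and at most $m+1$ vertices.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples, and let $H$ be the graph with no blue copy. By adding isolated vertices, we may assume that $|H|=m+1$. Let $A_1,A_2$ be given by Lemma~\ref{lem:stability}, and choose a positive $\eta=o(1)$ such that the $o(N)$ degree bounds there are at most $\eta N$. In this proof, a vertex of $H$ is \emph{heavy} if its degree exceeds $\eta^{-1/2}$, and \emph{light} otherwise. There are $o(N)$ heavy vertices. By Lemma~\ref{lem:clique}, every subset of $A_i$ of size $\Omega(N)$ contains a blue clique of order $\Omega(N)$, which can hold them all. A light vertex whose embedded neighbours lie in $A_i$ can be embedded greedily into any set of $\Omega(N)$ unused vertices of $A_i$.

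If $H$ has at most $N/2-\Omega(N)$ non-isolated vertices, we embed them into $A_1$ in this way and are done. So we may assume that $m=N/2-o(N)$ and that $H$ has $o(N)$ isolated vertices. By~\eqref{eq:lowstar}, $N\ge2m+\sigma$.

\begin{claim}\label{claim:leaves}
Every vertex of $H$ is adjacent to $o(N)$ leaves.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:leaves}]
Suppose that $v$ is adjacent to $t=\Omega(N)$ leaves and to $t'$ other vertices. Summing degrees gives $2m\ge(t+t')+(m+t')-o(N)$, so $t'\le m/2-\Omega(N)$. As $N\ge R(G,K_{1,m})$, some vertex $z$ has at least $m$ blue neighbours. By symmetry, we may assume that the set $Z$ of its blue neighbours in $A_1$ has size at least $m/2-o(N)$.

Set aside $v$ and its leaves. Embed the remaining heavy vertices into a blue clique in $Z$, then the remaining neighbours of $v$ greedily into $Z$, and then the rest greedily into $A_1\setminus\{z\}$. At each step $\Omega(N)$ vertices are available. We have used $m-t$ vertices, so $z$ still has $t$ unused blue neighbours. Mapping $v$ to $z$ and its leaves to these neighbours gives a blue $H$, a contradiction.
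\end{proof}

Fix blue cliques $Q_i\subseteq A_i$ of the same order $q=\Omega(N)$. We choose an independent set $I$ in $H$, with $|I|=\Omega(N)$ and $|I|\le q/(20g)$, such that
\begin{enumerate}
\item[(a)] all vertices of $I$ are leaves, or
\item[(b)] all vertices of $I$ have degree two, and their neighbourhoods are pairwise disjoint.
\end{enumerate}
If $H$ has $\Omega(N)$ leaves, we can achieve (a). Otherwise only $o(N)$ vertices have degree less than two. As the average degree is less than two, the degrees of the vertices of degree at least three then sum to $o(N)$, and we can achieve (b) greedily.

Let $P$ be the set of neighbours of vertices of $I$, and consider injections $\phi_i\colon P\to Q_i$ for $i=1,2$. Say that a vertex $y$ of $K_N$ \emph{suits} $v\in I$ under $\phi_i$ if it sends no red edge to the images of the neighbours of $v$. Let $W_i$ be the set of vertices that suit at least $|I|/(40g^2)$ vertices of $I$ under $\phi_i$.

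\begin{claim}\label{claim:cover}
We can choose $\phi_1$ and $\phi_2$ so that at most $\sigma-1$ vertices lie outside $W_1\cup W_2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cover}]
Choose the two injections uniformly and independently.

In case (a), let $z_i(v)$ be the image under $\phi_i$ of the neighbour of $v\in I$. Each edge $z_1(v)z_2(v')$ is blue with probability $o(1)$. Fix injections for which it is blue for only $o(N^2)$ pairs $(v,v')\in I\times I$. Suppose that $\sigma$ vertices lie outside $W_1\cup W_2$. Then there are sets $I_1,I_2\subseteq I$ of size at least $|I|/2$ such that these $\sigma$ vertices are joined in red to all of $z_1(I_1)\cup z_2(I_2)$. Pick $g$ vertices from each $I_i$ independently at random, and apply $z_i$ to them. With probability $1-o(1)$, the resulting $2g$ vertices are distinct, by Claim~\ref{claim:leaves}, and form a red $K_{g,g}$. This gives a red $K_{\sigma,g,g}$, a contradiction.

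In case (b), suppose that at least $q/(2g)$ vertices of $Q_i$ are not red neighbours of a vertex $y$. Reveal $\phi_i$ on the neighbourhoods of the vertices of $I$ in turn. At most $q/(10g)$ vertices of $Q_i$ are ever used, so $y$ suits each successive vertex with conditional probability at least $(4g)^{-2}$. By the Chernoff bound, $y\in W_i$ with probability $1-e^{-\Omega(N)}$. Hence we can fix injections such that every vertex outside $W_1\cup W_2$ is joined in red to all but at most $q/(2g)$ vertices of each $Q_i$. Any $\sigma$ such vertices would have $q/2$ common red neighbours in each $Q_i$, contrary to~\eqref{eq:sigma}.
\end{proof}

By Claim~\ref{claim:cover}, $|W_1|+|W_2|\ge N-\sigma+1\ge2m+1$. By symmetry we may assume that $|W_1|\ge m+1$, and from now on we use only $\phi_1$. Each $v\in I$ is suited by all but at most $2\eta N$ vertices of $A_1$. By double counting, $|A_1\setminus W_1|=o(N)$. Note also that $Q_1\subseteq W_1$.

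Extend $\phi_1$ to an embedding of $H-I$ into $A_1\cap W_1$, by placing the remaining heavy vertices in $Q_1$ and then the light vertices greedily. This is possible because at least $|I|-o(N)$ vertices of $A_1\cap W_1$ stay unused. As $|W_1|\ge m+1$, there is a set $Y$ of $|I|$ unused vertices of $W_1$, and we can take all but $o(N)$ of them in $A_1$. Every vertex of $I$ is suited by $|I|-o(N)$ vertices of $Y$, and every vertex of $Y$ suits $\Omega(N)$ vertices of $I$. These two minimum degrees sum to at least $|I|$, so Hall's theorem gives a perfect matching between $I$ and $Y$. This completes a blue copy of $H$, a contradiction.
\end{proof}

It remains to handle colourings with few red edges, and graphs $H$ with several tree components.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\gamma>0$ with $(L+2)\sqrt\gamma<1/4$ and $(1+\varepsilon)(1-2\sqrt\gamma)>1$. Call a colouring of $K_{N'}$ \emph{sparse} if it has fewer than $\gamma N'^2$ red edges.

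\begin{claim}\label{claim:sparse}
A sparse colouring of $K_{N'}$ with no red $G$ contains a blue copy of every graph $J$ with $|J|\le3N'/4$ and $R(G,J_L)\le(1-2\sqrt\gamma)N'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:sparse}]
At least $(1-2\sqrt\gamma)N'$ vertices have red degree at most $\sqrt\gamma N'$, and we embed $J$ among these. First embed $J_L$. The other vertices of $J$ can be added in an order in which each has fewer than $L$ earlier neighbours. Each then has at least $(1/4-(L+2)\sqrt\gamma)N'>0$ possible images.
\end{proof}

Let $N$ be the integer part of the maximum in the statement, and consider a colouring of $K_N$ with no red $G$. Write $H$ as the disjoint union of a matching $jK_2$ and a graph $H'$ in which every component has at least two edges. Then $|H'|\le3m/2\le3N/4$. It suffices to embed $H'$. Indeed, at least $\max\{2j+\tau-1,N/4\}$ vertices then remain unused, and Proposition~\ref{prop:matching} supplies the matching.

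If the colouring is sparse, we embed $H'$ by Claim~\ref{claim:sparse}, since $H'_L=H_L$. So suppose that it is not. Take all components of $H'$ that contain a cycle, together with a largest tree component $T_1$ if there is one. Their union has at most $m$ edges and at most $m+1$ vertices, so we can embed it by Lemma~\ref{lem:exact}.

We embed the other tree components one at a time. Let $T$ be the next one, and let $N'\ge N/4$ be the number of unused vertices. Every component has at most twice as many vertices as edges, and $|T_1|=e(T_1)+1$. Since $N\ge2m$, we have
\[
N'\ge2e(T)+e(T_1)-1\ge3e(T)-1 .
\]
Thus $e(T)\le m'$, where $m'=\lceil N'/3\rceil$. By Lemma~\ref{lem:star}, $N'\ge\max\{2m',R(G,K_{1,m'})\}$. If the colouring of the unused vertices is not sparse, Lemma~\ref{lem:exact} gives a blue $T$ among them. If it is sparse, Claim~\ref{claim:sparse} does, because $T_L$ is empty.
\end{proof}

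\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
Let $G\in\cG$. It is near-bipartite by Lemma~\ref{lem:class}(i). By Proposition~\ref{prop:dense}, there is $L\ge2$ such that $R(G,H_L)\le e(H)$ for every $H$. Theorem~\ref{thm:general} with $\varepsilon=1$ shows that, for large $m$, every graph $H$ with $m$ edges and no isolated vertices satisfies
\[
R(G,H)\le\max\{2m,\ |H|+\tau-1,\ R(G,K_{1,m})\}.
\]
Since $|H|\le2m$, Theorem~\ref{thm:main} follows from~\eqref{eq:lowmatching} and the first part of Lemma~\ref{lem:star}. Theorem~\ref{thm:explicit} follows from the second part of Lemma~\ref{lem:star} and from Lemma~\ref{lem:class}(ii) and~(iii).
\end{proof}

\end{document}
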